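\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}[Lemma]{Theorem}
\newtheorem{Proposition}[Lemma]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Faces}{\mathcal F}
\newcommand{\Gens}{\mathcal G}
\newcommand{\Sn}{{\mathcal S_n}}
\newcommand{\Bn}{{\mathcal B_n}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\bx}{\boldsymbol x}
\newcommand{\defn}[1]{\textit{\textbf{#1}}}

\begin{document}

\title{Sorting words and the quiver of the descent algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Saliola's description of the quiver of the
descent algebra of type $B$, over any field whose characteristic does
not divide the order of the group. The same proof covers type $A$. We
realize the descent algebra as an algebra of operators on words, and
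find its generators by sorting the letters of a word.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

To each finite Coxeter group $W$, Louis Solomon attached a subalgebra
$\Sigma_k(W)$ of the group algebra $kW$, now called the descent algebra
\cite{Solomon}. Its simple modules are one dimensional, and the
extensions between them are recorded by its quiver. Manfred Schocker
determined this quiver in type $A$ \cite{Schocker}, building on work of
Dieter Blessenohl and Hartmut Laue \cite{BL1,BL2}. Franco Saliola
determined it in types $A$ and $B$ whenever $|W|$ is invertible in $k$
\cite[Theorems 8.1 and 9.1]{Saliola}.

The hard part of these theorems is to show that no arrow has been
missed. Saliola constructs an equivariant presentation of the face
semigroup algebra $k\Faces$ of the reflection arrangement, and then
compares the radical series of $k\Faces$ and $(k\Faces)^W$ through a
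case analysis of chains of set partitions. Later proofs in
characteristic zero are due to Marcus Bishop and G\"otz Pfeiffer in type
$A$ \cite{BP} and to Bishop in type $B$ \cite{Bishop}. They start from
Pfeiffer's general presentation theorem \cite{Pfeiffer}, translate it
into the language of labelled binary forests, and factorize orbit sums
of forests.

The proof in this article starts from the product of two faces. We
observe that a certain space of words is a free $(k\Faces)^W$-module of
rank one, so that its endomorphism algebra is $\Sigma_k(W)$. In this
model the coordinate projections onto rearrangement classes of words are
primitive idempotents, and the arrows are operators that insert a
commutator into a word. That no arrow has been missed comes down to the
fact that any word can be sorted modulo the images of these operators,
and this follows from a single identity, Equation \eqref{e:Key}. We need
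no presentation of any algebra, no recursive or Lie-theoretic
construction of idempotents, and no basis theorem for free Lie algebras.
The one theorem we quote, due to T.~P.~Bidigare, serves only to pass
from $(k\Faces)^W$ to $\Sigma_k(W)$.

The article is arranged as follows. Sections \ref{s:Faces} and
\ref{s:Quivers} fix the notation for faces, words and quivers. Section
\ref{s:Module} constructs the module of words, and Section
\ref{s:Generators} finds generators for its endomorphism algebra. The
quivers of types $A$ and $B$ are read off in Sections \ref{s:A} and
\ref{s:B}. Section \ref{s:Future} raises two questions.

Several ingredients have earlier sources. The formulas in Proposition
\ref{p:Action} are forms of the action of the descent algebra on
products of Lie polynomials, studied by Adriano Garsia and Christophe
Reutenauer in type $A$ \cite{GR} and by Fran\c cois and Nantel Bergeron
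in type $B$ \cite{BB,Bergeron}. Writing such formulas with a coproduct
is standard in the theory of noncommutative symmetric functions
\cite{GKLLRT}. The link between commutators in a free algebra and the
radical series in type $A$ is due to Blessenohl and Laue \cite{BL2}; we
believe that derivations also occur in that line of work, and claim no
priority for using them. The commutators that label our arrows are the
ones found in \cite{BP,Bishop}, and the final count by the Jacobi
identity is as in \cite{Bishop}. Our induction on $a+b$ in Lemma
\ref{l:Sorting} echoes Saliola's choice of a path whose first two merged
blocks are as large as possible \cite[proof of Theorem 9.2]{Saliola}.
Our contribution is the direct route to the quiver through Proposition
\ref{p:Free} and Lemma \ref{l:Sorting}.

\section{The Descent Algebra in Terms of Faces}
\label{s:Faces}

\subsection{The invariant subalgebra}

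Let $(W,S)$ be a finite Coxeter system, and let $k$ be a field in which
$|W|$ is invertible. For each $J\subseteq S$, add up the shortest
elements of the left cosets of $\langle J\rangle$ in $W$. These sums
span the \defn{descent algebra} $\Sigma_k(W)\subseteq kW$.

The reflecting hyperplanes of $W$ divide the ambient space into
relatively open cones, called \defn{faces}. If $\vec u$ and $\vec v$ lie
in faces $x$ and $y$, then the \defn{product} $xy$ is the face that
contains $\vec u+\varepsilon\vec v$ for all small $\varepsilon>0$. This
makes the set $\Faces$ of faces a monoid, on which $W$ acts by
automorphisms. We write
\[
\Lambda=(k\Faces)^W
\]
for the algebra of $W$-invariant elements of $k\Faces$.

\begin{Theorem}[{Bidigare \cite{Bidigare}; see also
\cite[Theorem 7]{Brown}}]
\label{t:Bidigare}
$\Sigma_k(W)\cong\Lambda^{\mathrm{op}}$.
\end{Theorem}

From now on $n\geq1$, and $W$ is either the group $\Sn$ of permutations
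(type $A$) or the group $\Bn$ of signed permutations (type $B$) of the
coordinates of $\mathbb R^n$. Their orders are $n!$ and $2^nn!$. We put
$[n]=\{1,\ldots,n\}$.

\subsection{Words}

A \defn{letter} is a positive integer, and a \defn{word} is a finite,
possibly empty, sequence of letters. The \defn{length} of a word is the
number of its letters and its \defn{weight} is their sum. We identify
integer partitions with weakly decreasing words. The \defn{content} of a
word is the partition obtained by sorting it. Let
\[
\Omega=
\begin{cases}
\{\text{words of weight } n\}, & \text{in type } A,\\
\{\text{words of weight at most } n\}, & \text{in type } B.
\end{cases}
\]

The words form a basis of the free associative $k$-algebra $T$ on the
letters. For letters $a$ and $b$, the expression $ab$ always denotes a
word of length two, and $a+b$ always denotes an integer. We write
$[u,u']=uu'-u'u$ for the commutator in $T$, and $u\mapsto\widetilde u$
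for the linear map that reverses each word. Note that reversal negates
the first of the following elements and fixes the second:
\begin{equation}
\label{e:Brackets}
[a,b]=ab-ba,\qquad [[a,b],c]=abc-bac-cab+cba.
\end{equation}

\subsection{Faces in types $A$ and $B$}

View $\vec v\in\mathbb R^n$ as a function on $[n]$ in type $A$, and as
an odd function on $\{\pm1,\ldots,\pm n\}$ in type $B$. In both cases
the reflecting hyperplanes have the equations $v_i=v_j$ with $i\neq j$.
So the face containing $\vec v$ is specified by the level sets of
$\vec v$, called \defn{blocks}, listed in increasing order of value:
\[
x=(B_1,\ldots,B_r)\ \text{ in type } A,\qquad
x=(B_{-r},\ldots,B_0,\ldots,B_r)\ \text{ in type } B.
\]
In type $B$ we have $B_{-i}=-B_i$, and the zero set $B_0$ is listed even
if it is empty. Let $I_r$ denote the index set, $[r]$ or
$\{-r,\ldots,r\}$ respectively. The face $x$ has dimension $r$. If $y$
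has blocks $C_j$, then the blocks of $xy$ are the nonempty sets
$B_i\cap C_j$ in lexicographic order of $(i,j)$, with $B_0\cap C_0$ as
the zero set in type $B$.

The \defn{shape} of $x$ is the word with letters $|B_1|,\ldots,|B_r|$.
Taking shapes identifies the set of $W$-orbits of faces with $\Omega$.
Hence $\Lambda$ has the basis $\{\bx_\alpha:\alpha\in\Omega\}$, where
$\bx_\alpha$ is the sum of the faces of shape $\alpha$.

\section{The Quiver of a Graded Algebra}
\label{s:Quivers}

A finite dimensional $k$-algebra $E$ is \defn{split basic} if
$E/\rad E$ is a product of copies of $k$. The \defn{quiver} of such an
algebra has a vertex $p$ for each member $e_p$ of a complete system of
primitive orthogonal idempotents, and it has
$\dim e_p(\rad E/\rad^2E)e_q$ arrows from $q$ to $p$. Passing to the
opposite algebra reverses the arrows. See \cite[Chapter II]{ASS} for
background.

\begin{Lemma}
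\label{l:Graded}
Let $E=\bigoplus_{d\geq0}E_d$ be a finite dimensional graded algebra
generated by $E_0$ and $E_1$. Suppose that $E_0$ has a basis of
orthogonal idempotents $e_p$ with sum $1$. Then $E$ is split basic, and
its quiver has one vertex for each $e_p$ and $\dim e_pE_1e_q$ arrows
from $q$ to $p$.
\end{Lemma}

\begin{proof}
The ideal $\bigoplus_{d\geq1}E_d$ is nilpotent with quotient
$\prod_pke_p$. So it is the radical, and the $e_p$ are primitive. Its
square is $\bigoplus_{d\geq2}E_d$, since $E_0$ and $E_1$ generate $E$.
\end{proof}

\section{A Free Module of Words}
\label{s:Module}

Let $P\subseteq T$ be the span of $\Omega$. Fix
$\alpha=\alpha_1\cdots\alpha_r\in\Omega$. A function $f:[l]\to I_r$
deals a word $w$ of length $l$ into subwords $w_i$, $i\in I_r$, where
$w_i$ consists of the letters in the positions $f^{-1}(i)$, in their
original order. Call $f$ an \defn{$\alpha$-deal} of $w$ if, for every
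$i\in[r]$, the weight of $w_i$ (type $A$) or of $w_{-i}w_i$ (type $B$)
is $\alpha_i$.

\begin{Proposition}
\label{p:Action}
$P$ is a left $\Lambda$-module under the action
\begin{equation}
\label{e:Action}
\bx_\alpha\cdot w=
\begin{cases}
\sum_f w_1w_2\cdots w_r, & \text{in type } A,\\[1ex]
\sum_f w_0\,(\widetilde{w_{-1}}\,w_1)\cdots(\widetilde{w_{-r}}\,w_r),
 & \text{in type } B,
\end{cases}
\end{equation}
where $f$ runs over the $\alpha$-deals of $w$.
\end{Proposition}

\begin{proof}
For faces $x$ and $y$ we have $\dim xy\geq\dim y$. Put $x*y=xy$ if
equality holds, and $x*y=0$ otherwise. This is an action of $k\Faces$ on
itself, because $x*(x'*y)$ and $(xx')*y$ both equal $xx'y$ if
$\dim xx'y=\dim y$, and both vanish otherwise. The elements of $\Lambda$
act by maps commuting with $W$. They therefore preserve the span of the
differences $y-\sigma(y)$, $\sigma\in W$, which is the kernel of the
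surjection $k\Faces\to P$ taking a face to its shape. So $\Lambda$ acts
on $P$.

To compute the action, let $y=(C_j)_{j\in I_l}$ have shape $w$, and let
$x=(B_i)_{i\in I_r}$. Then $\dim xy=\dim y$ exactly when each $C_j$ with
$j\in[l]$ lies in a single block $B_{f(j)}$ and, in type $B$,
$C_0\subseteq B_0$. The assignment $x\mapsto f$ is a bijection from the
faces of shape $\alpha$ with this property to the $\alpha$-deals of $w$.
For $i\in[r]$, the blocks of $xy$ inside $B_i$ are, in order: the
$C_{-j}$ with $f(j)=-i$, by decreasing $j$ (type $B$ only); then the
$C_j$ with $f(j)=i$, by increasing $j$. In type $B$, the positive blocks
of $xy$ inside $B_0$ come before all of these, and they are the $C_j$
with $f(j)=0$, by increasing $j$. So the shape of $xy$ is the term of
\eqref{e:Action} indexed by $f$.
\end{proof}

Observe that all words occurring in $\bx_\alpha\cdot w$ have the same
content as $w$.

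\begin{Proposition}
\label{p:Free}
$P$ is a free $\Lambda$-module of rank one, generated by the sum
$\theta\in P$ of all the partitions in $\Omega$.
\end{Proposition}

\begin{proof}
Let $\alpha$ have length $r$. If a word $w$ of length at most $r$ has an
$\alpha$-deal $f$, then $j\mapsto|f(j)|$ maps onto $[r]$ and so is a
bijection. Hence $w$ is a rearrangement of $\alpha$, and each term of
\eqref{e:Action} is the word $\alpha$. For a rearrangement of $\alpha$,
the number of $\alpha$-deals is $\kappa_\alpha=\prod_am_a!$ in type $A$
and $\kappa_\alpha=2^r\prod_am_a!$ in type $B$, where $m_a$ is the
multiplicity of the letter $a$ in $\alpha$. Thus
\[
\bx_\alpha\cdot\theta=\kappa_\alpha\,\alpha+
(\text{a linear combination of longer words}).
\]
Since $\kappa_\alpha$ divides $|W|$, the map $\Lambda\to P$,
$\xi\mapsto\xi\cdot\theta$, is triangular with invertible diagonal
entries.
\end{proof}

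\section{Generators of the Descent Algebra}
\label{s:Generators}

Let $E=\End_\Lambda(P)$. By Proposition \ref{p:Free} and Theorem
\ref{t:Bidigare},
\begin{equation}
\label{e:Iso}
E\cong\Lambda^{\mathrm{op}}\cong\Sigma_k(W).
\end{equation}
We use three kinds of linear operators on $P$. Below, $p\in\Omega$ is a
partition and $u\in T$ is a linear combination of words of one weight
$s\geq1$.
\begin{itemize}
\item $e_p$ fixes the words of content $p$ and kills all other words.
\item $D_u$ is the derivation of $T$ that sends the letter $s$ to $u$
and all other letters to $0$. It preserves weight, so it acts on $P$.
\item $L_u$, defined in type $B$ only, sends a word $w$ to $uw$ if this
has weight at most $n$, and to $0$ otherwise.
\end{itemize}
With $a,b,c$ ranging over all letters, put
\[
\Gens=\big\{D_{[a,b]}\big\}\ \text{ in type } A,\qquad
\Gens=\big\{L_{[a,b]},\,D_{[[a,b],c]}\big\}\ \text{ in type } B.
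\]

\begin{Theorem}
\label{t:Generators}
The operators $e_p$ and the operators in $\Gens$ generate $E$. The
algebra $\Lambda$ is split basic, and its quiver has one vertex for each
partition in $\Omega$. The number of arrows from $p$ to $q$ is the
dimension of
\[
G_{p,q}=\operatorname{span}\{e_p\,g\,e_q: g\in\Gens\}.
\]
\end{Theorem}

\subsection{Proof of Theorem \ref{t:Generators}}

The proof takes two lemmas.

\begin{Lemma}
\label{l:Commute}
The operators $e_p$ and the operators in $\Gens$ belong to $E$.
\end{Lemma}

\begin{proof}
The action of $\Lambda$ preserves content, so $e_p\in E$.

Fix $\alpha\in\Omega$ of length $r$. Formula \eqref{e:Action} makes
sense for every word, and so defines a weight-preserving map $T\to T$.
We factor it as $\mu\Delta$. Here $\Delta:T\to T^{\otimes I_r}$ is the
algebra homomorphism such that
\begin{equation}
\label{e:Primitive}
\Delta(u)=\sum_{i\in I_r}u^{(i)}
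\end{equation}
for each letter $u$, where $u^{(i)}$ has $u$ in the $i$-th tensor factor
and the empty word elsewhere. Thus $\Delta(w)=\sum_f\bigotimes_iw_i$,
summed over all functions $f$. The linear map $\mu$ sends a tensor of
words $\bigotimes_iw_i$ to the product displayed in \eqref{e:Action} if
the $w_i$ satisfy the weight conditions of an $\alpha$-deal, and to $0$
otherwise. Elements of different tensor factors commute, so if
\eqref{e:Primitive} holds for two elements, then it holds for their
commutator. In particular it holds for $[a,b]$ and $[[a,b],c]$.

\textbf{The operators $D_u$.} Let $D=D_u\in\Gens$. Let $\widehat D$ be
the derivation of $T^{\otimes I_r}$ that applies $D$ to one factor at a
time and adds the results. By \eqref{e:Primitive}, $\Delta D$ and
$\widehat D\Delta$ agree on letters, so by the Leibniz rule they are
equal. Next, $D$ preserves weight, and in type $B$ it commutes with
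reversal because $\widetilde u=u$. So the Leibniz rule also gives
$\mu\widehat D=D\mu$. Hence $D$ commutes with $\mu\Delta$.

\textbf{The operators $L_u$.} Let $u=[a,b]$, in type $B$. By
\eqref{e:Primitive},
\[
\mu\Delta(uw)=\sum_{i=-r}^{r}\mu\big(u^{(i)}\Delta(w)\big).
\]
The term $i=0$ is $u\,\mu\Delta(w)$. For $i>0$, the terms $i$ and $-i$
are subject to the same weight conditions, and they replace the factor
$\widetilde{w_{-i}}\,w_i$ by $\widetilde{w_{-i}}\,u\,w_i$ and by
$\widetilde{w_{-i}}\,\widetilde u\,w_i$, respectively. They cancel
because $\widetilde u=-u$. So $\mu\Delta$ commutes with left
multiplication by $u$. As it preserves weight, it commutes with $L_u$.
\end{proof}

Let $N=\sum_{g\in\Gens}g(P)$, and write $\equiv$ for congruence modulo
this subspace of $P$.

\begin{Lemma}[Sorting]
\label{l:Sorting}
Every word in $\Omega$ is congruent to its content.
\end{Lemma}

\begin{proof}
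It is enough to show that adjacent letters can be exchanged, that is,
$v[a,b]w\equiv0$ whenever $a,b$ are letters and $v,w$ are words with
$vabw\in\Omega$. We use descending induction on $a+b$; there is nothing
to prove if $a+b>n$. Fix $a$ and $b$. By the induction hypothesis, a
letter $s\geq a+b$ can be exchanged with any neighbour. So it can be
moved freely within any word of $\Omega$, modulo $N$.

In type $A$, let $u=[a,b]$ and $s=a+b$. In type $B$, let $c$ be any
letter, and let $u=[[a,b],c]$ and $s=a+b+c$. Take any words $v,w$ with
$vsw\in\Omega$. Delete all copies of $s$ from $v$ and $w$, say $m$ in
total, to get $v'$ and $w'$. Then $v's^{m+1}w'\in\Omega$, and since the
copies of $s$ move freely,
\begin{equation}
\label{e:Key}
0\equiv D_u\big(v's^{m+1}w'\big)
=\sum_{i=0}^m v's^i\,u\,s^{m-i}w'
\equiv(m+1)\cdot vuw.
\end{equation}
The scalar $m+1$ is invertible in $k$, because $1\leq m+1\leq n$. Hence
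$vuw\equiv0$.

This completes the induction in type $A$. In type $B$ it says that
$v[a,b]cw\equiv vc[a,b]w$ whenever $vabcw\in\Omega$. So $[a,b]$ can be
moved past any letter, and hence to the front. For $vabw\in\Omega$ we
get
\[
v[a,b]w\equiv[a,b]vw=L_{[a,b]}(vw)\equiv0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:Generators}]
Let $E'\subseteq E$ be the subalgebra generated by the $e_p$ and
$\Gens$. Each $g\in\Gens$ raises the length of words by $\delta$, where
$\delta=1$ in type $A$ and $\delta=2$ in type $B$.

We show by induction on length that each word $w\in\Omega$ lies in
$E'\theta$. Its content $p=e_p(\theta)$ does. By Lemma \ref{l:Sorting},
$w-p$ is a linear combination of elements $g(v)$ with $g\in\Gens$ and
$v\in\Omega$. Keeping only the terms of the same length as $w$, we may
assume that each $v$ is shorter than $w$. Then each $v$ lies in
$E'\theta$, and so does $w$. Thus $E'\theta=P$. An element of $E$ is
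determined by its value at the generator $\theta$, so $E'=E$.

Let $E_d$ be the span of the products of generators having exactly $d$
factors from $\Gens$. Its elements raise length by $d\delta$, so
$E=\bigoplus_dE_d$ is a grading. The $e_p$ form a basis of $E_0$, and
$e_pE_1e_q=G_{p,q}$. By Lemma \ref{l:Graded}, $E$ is split basic and its
quiver has $\dim G_{p,q}$ arrows from $q$ to $p$. Reversing them gives
the quiver of $\Lambda\cong E^{\mathrm{op}}$.
\end{proof}

\subsection{Restricting the derivations}

To compute $\dim G_{p,q}$ we use the following observation.

\begin{Lemma}
\label{l:Injective}
Let $s$ be a part of a partition $q\in\Omega$. The linear map
$u\mapsto D_ue_q$ is injective on the span of the words of weight $s$
and length at least two.
\end{Lemma}

\begin{proof}
Take a word $sw$ of content $q$. Then $D_u(sw)=uw+sD_u(w)$, and no word
in $uw$ begins with $s$. So $D_u(sw)=0$ forces $u=0$.
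\end{proof}

\section{The Quiver of $(k\Faces)^{\Sn}$}
\label{s:A}

To \defn{merge} some parts of a partition is to replace them by their
sum.

\begin{Theorem}[Schocker \cite{Schocker}, Saliola \cite{Saliola}]
\label{t:A}
Suppose that $n!$ is invertible in $k$. The vertices of the quiver of
$(k\Faces)^{\Sn}$ are the partitions of $n$. There is one arrow from $p$
to $q$ if $q$ arises from $p$ by merging two unequal parts, and there is
none otherwise.
\end{Theorem}

\begin{proof}
The operator $e_pD_{[a,b]}e_q$ vanishes unless $q$ arises from $p$ by
merging parts $a$ and $b$. In that case it equals $D_{[a,b]}e_q$, and
the multiset $\{a,b\}$ is determined: it is the multiset difference
$p\setminus q$. So $G_{p,q}$ is spanned by $D_{[a,b]}e_q$, which by
Lemma \ref{l:Injective} is nonzero exactly when $a\neq b$. Now apply
Theorem \ref{t:Generators}.
\end{proof}

\section{The Quiver of $(k\Faces)^{\Bn}$}
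\label{s:B}

\begin{Theorem}[Saliola \cite{Saliola}]
\label{t:B}
Suppose that $2^nn!$ is invertible in $k$. The vertices of the quiver of
$(k\Faces)^{\Bn}$ are the partitions of $0,1,\ldots,n$. The number of
arrows from $p$ to $q$ is
\begin{itemize}
\item $2$, if $q$ arises from $p$ by merging three pairwise unequal
parts;
\item $1$, if $q$ arises from $p$ by merging three parts, exactly two of
which are equal;
\item $1$, if $q$ arises from $p$ by deleting two unequal parts;
\item $0$, in all other cases.
\end{itemize}
\end{Theorem}

\begin{proof}
By Theorem \ref{t:Generators} we must find $\dim G_{p,q}$. The operator
$e_pL_{[a,b]}e_q$ vanishes unless $q$ arises from $p$ by deleting parts
$a,b$, and $e_pD_{[[a,b],c]}e_q$ vanishes unless $q$ arises from $p$ by
merging parts $a,b,c$. Deleting lowers the weight and merging preserves
it, so at most one case occurs for given $p$ and $q$. In either case the
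parts involved form the multiset difference $p\setminus q$.

\emph{Case 1. The parts $a,b$ are deleted.} Then $G_{p,q}$ is spanned by
$L_{[a,b]}e_q$, which sends the word $q$ to $[a,b]q$. This operator is
nonzero exactly when $a\neq b$.

\emph{Case 2. The parts $a,b,c$ are merged.} Then
$G_{p,q}=\{D_ue_q:u\in U\}$, where $U$ is spanned by the double
commutators of $a,b,c$ taken in all orders. By Lemma \ref{l:Injective},
$\dim G_{p,q}=\dim U$. Antisymmetry and the Jacobi identity show that
$U$ is spanned by
\[
[[a,b],c]\qquad\text{and}\qquad[[a,c],b].
\]
If $a,b,c$ are pairwise unequal, these are independent: by
\eqref{e:Brackets}, the word $abc$ occurs only in the first and $acb$
only in the second. If exactly two are equal, say $a=c\neq b$, then the
second is zero, and the first is nonzero because $aab$ has coefficient
$-1$ in it. If $a=b=c$, both are zero.
\end{proof}

By \eqref{e:Iso}, the quivers of $\Sigma_k(\Sn)$ and $\Sigma_k(\Bn)$ are
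the opposites of the quivers in Theorems \ref{t:A} and \ref{t:B}.

\section{Future Directions}
\label{s:Future}

The construction in the first paragraph of the proof of Proposition
\ref{p:Action} gives a $(k\Faces)^W$-module, spanned by the orbits of
faces, for every finite Coxeter group. We have not treated type $D$. One
would need a set of endomorphisms to play the role of $\Gens$, together
with a sorting lemma for it.

In types $A$ and $B$, the relations among the arrows are now identities
among the explicit operators $e_p$, $D_u$ and $L_u$. Generating sets for
the ideals of relations were conjectured in \cite{BP,Bishop}, and one
may ask whether this description helps to prove them.

\end{document}
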